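\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Kb}{{\overline K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Ulrich Bundles in Complete Families]{Ulrich Bundles in Complete Families\\
{\footnotesize An Obstruction on the Picard Scheme in Every Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

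\begin{abstract}
The existence problem for Ulrich bundles is studied for smooth projective families over a complete base. It is shown that an Ulrich bundle forces the Picard varieties of all fibres to be isogenous, whatever its rank, the polarisation and the characteristic. For curves of genus at least two the problem is solved completely: an Ulrich bundle exists if and only if the family is isotrivial. In characteristic zero the last statement follows from Bogomolov's inequality. In positive characteristic no inequality of that kind holds, and the obstruction is found on the dual abelian scheme instead.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ with a very ample line bundle $L$. An \emph{Ulrich bundle} on $X$ is a vector bundle $E\neq0$ such that
$$H^*(X,E\otimes L^{-j})=0\quad\text{for } j=1,\dots,n.$$
Such a bundle expresses a power of the Chow form of $X$ as a determinant, and Eisenbud, Schreyer and Weyman \cite{ESW} asked whether one always exists. Beauville's survey \cite{Be} gives an introduction to this problem. On a curve of genus $g$ the answer is yes, because a general line bundle of degree $g-1$ has no cohomology. On a complex surface the answer is yes for all sufficiently high powers of $L$, by a theorem of Coskun and Huizenga \cite{CH}.

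In general the answer is no. Anghel \cite{An1} has found polarised complex surfaces without Ulrich bundles, and Lopez \cite{Lo} has extended this to higher dimensions. The obstruction is numerical and goes back to an observation of Beauville (see \cite[Section 3]{An2}): the Chern classes of an Ulrich bundle would violate Bogomolov's inequality. This method is confined to characteristic zero. In characteristic $p$, direct images under Frobenius give sheaves which satisfy the Ulrich condition up to an error that is arbitrarily small compared with their rank \cite{Ma,IMW}.

Varieties often come in families, and one would then like one determinantal formula to serve for all members. In this paper we ask for bundles which are {\bf Ulrich on all fibres of a complete family at once}. We prove two results, both in every characteristic.
\begin{enumerate}
\item If a smooth projective family over a complete variety has an Ulrich bundle, then the Picard varieties of its fibres are all isogenous (Theorem \ref{ThmPicard}).
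\item A smooth family of curves of genus $g\geq2$ over a complete variety has an Ulrich bundle if and only if it is isotrivial (Theorem \ref{ThmCurves}).
\end{enumerate}
Thus on a non-isotrivial complete family of smooth curves every vector bundle has cohomology on some fibre. Two instances of this are classical. For an even theta characteristic it says that the family meets the theta-null divisor. For the bundle of locally exact differentials it is Raynaud's theorem that a complete family of ordinary curves is isotrivial (see \cite[Chapter XI]{MB2}).

The scope of these results should be kept in mind. They do not address the original question of \cite{ESW} for a single variety in positive characteristic, and we know of no place where the version for families has been posed in print.

The paper runs as follows. Section \ref{SecPrelims} fixes notation and states the known results which we use. Section \ref{SecDivisors} opens with the numerical argument for curves in characteristic zero and shows how it breaks down in characteristic $p$. We then turn to abelian schemes and prove that an ample divisor can avoid the zero section only if the abelian scheme is isogenous to a constant one (Theorem \ref{ThmDivisor}). This statement can also be deduced from the geometric Bogomolov conjecture, proved for divisors by Yamaki \cite{Ya} and in general by Xie and Yuan \cite{XY}. We give a short direct proof.

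In section \ref{SecPicard} we transport an Ulrich bundle to the Picard scheme by means of the Poincar\'e bundle. An alternating sum of $n$ determinants of cohomology produces a divisor to which Theorem \ref{ThmDivisor} applies, and this gives (1).

Section \ref{SecCurves} treats curves. In characteristic $p$ an isogeny class of abelian varieties can have moduli, so (2) needs a further step. We apply (1) to a cyclic \'etale cover of the family whose new part is generically ordinary. Such covers are due to Raynaud \cite{Ra}, and Sa\"\i di \cite{Sa} has used them over a complete base to study the variation of the fundamental group. What we add is that the cover can be chosen so that it inherits the Ulrich bundle.

Section \ref{SecExamples} contains examples. They show that the theorem of Coskun and Huizenga does not extend to complete families, and that ``isogenous'' cannot be replaced by ``isomorphic'' in (1).

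\section{Notation and Preliminaries}\label{SecPrelims}

\subsection{Families and Ulrich Bundles}
We work over an algebraically closed field $k$ of characteristic $p\geq0$, and $\ell$ denotes a prime different from $p$. Varieties are integral. The letter $B$ stands for a smooth connected projective curve with function field $K$, and $\Kb$ is an algebraic closure of $K$. A \emph{cover} of $B$ is a finite surjective morphism $B'\to B$ from another such curve. It may be inseparable.

A \emph{family} over a $k$-scheme $S$ of finite type is a smooth projective morphism $f:X\to S$ whose geometric fibres are connected of dimension $n\geq1$. It is \emph{isotrivial} if its closed fibres are all isomorphic. A \emph{polarisation} is a line bundle $L$ on $X$ which is very ample on every fibre, and we write $E(j):=E\otimes L^j$. Vector bundles are always non-zero.

\begin{defi}
Let $f:X\to S$ be a family with a polarisation $L$.
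\begin{enumerate}
\item A vector bundle $F$ on $X$ is called \emph{acyclic} if $Rf_*F=0$, i.e. if $F$ has no cohomology on any fibre.
\item A vector bundle $E$ on $X$ is called an \emph{Ulrich bundle} if $E(-1),\dots,E(-n)$ are acyclic.
\end{enumerate}
\end{defi}

For $n=1$ the existence of an Ulrich bundle is the same as the existence of an acyclic bundle, so it does not depend on $L$. Both notions are preserved by base change.

We will use the following observation several times. If $Y\to B$ is smooth and projective with connected fibres, then every divisor which does not meet the generic fibre is a combination of fibres. Hence a line bundle on $Y$ which is trivial on $Y_K$ is pulled back from $B$.

\subsection{Abelian Schemes}\label{SecAbelian}
We use the standard theory of abelian varieties \cite{Mu}. In particular, the points of $\ell$-power order are dense, effective divisors are nef, and the theorem of the square gives $t_a^*D+t_{-a}^*D\sim2D$, where $t_a$ is translation by $a$. The \emph{Picard variety} of a smooth projective variety $Z$ over an algebraically closed field is the abelian variety $\Pic^0(Z)_{\rm red}$. Its dimension is half the first $\ell$-adic Betti number of $Z$.

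Let $A\to B$ be an abelian scheme. Its zero section is denoted by $e$. If $M$ is a line bundle on $A$ and $a$ is a section, then by the theorem of the cube the function
\begin{equation}\label{EqCube}
\Z\to\Z,\qquad m\mapsto\deg\,(ma)^*M,
\end{equation}
is a polynomial of degree at most two.

An abelian variety over $K$ extends to an abelian scheme over $B$ if and only if its $\ell$-adic Tate module is everywhere unramified \cite[Theorem 1]{ST}. By the N\'eron property, an isogeny between the generic fibres of two abelian schemes extends to a homomorphism which is an isogeny on every fibre. We call $A$ \emph{isogenous to a constant} if there are a cover $B'\to B$, an abelian variety $A_0$ over $k$ and an isogeny $A_0\times B'\to A\times_BB'$.

Recall the theorem of Lang and N\'eron (see \cite[Sections 6 and 7]{Co}):

\begin{thm}\label{ThmLangNeron}
For every abelian variety $A_K$ over $K$ there are an abelian variety $A_0$ over $k$ and a homomorphism $\tau:(A_0)_K\to A_K$ with finite kernel such that $A_K(K)/\tau(A_0(k))$ is finitely generated.
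\end{thm}

\subsection{Determinants of Cohomology}\label{SecDet}
A perfect complex $\cK$ has a determinant line bundle $\det\cK$, which commutes with base change and is multiplicative in exact triangles \cite{KM}. Suppose that $\cK$ lives on a smooth variety and is exact outside a proper closed subset $Z$. Then $\det\cK$ is trivial outside $Z$, so
\begin{equation}\label{EqDet}
(\det\cK)^{-1}\cong\OO(\Theta)
\end{equation}
for a divisor $\Theta$ with support in $Z$. This divisor need not be effective.

\begin{lem}\label{LemTheta}
Over an algebraically closed field, let $C$ be a smooth connected projective curve, $P$ an abelian variety, and $q:C\times P\to P$ the projection. Let $\cP$ be a line bundle on $C\times P$ which is trivial on $C\times0$ and induces a finite morphism $\rho:P\to\Pic^0(C)$. If $F$ is a vector bundle on $C$ with $\chi(F)=0$, then $(\det Rq_*(F\otimes\cP))^{-1}$ is ample.
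\end{lem}

\begin{proof}
Let $g$ be the genus of $C$. A class in the Grothendieck group of $C$ is determined by its rank and determinant, so $[F]$ is a sum of classes of line bundles $N_i$ of degree $g-1$. The bundle $(\det Rq_*(N_i\otimes\cP))^{-1}$ is the pullback of the ample theta bundle on $\Pic^{g-1}(C)$ along the finite morphism $x\mapsto\rho(x)\otimes N_i$. The bundle in question is the tensor product of these.
\end{proof}

\subsection{Hodge Degree and $p$-Rank}\label{SecFrob}
For a family $f:X\to B$ of curves of genus $g\geq2$ we put
$$\lambda:=\deg f_*\omega_{X/B}=-\deg R^1f_*\OO_X.$$
Passing to a cover multiplies $\lambda$ by the degree of the cover. The Hodge line bundle is ample on the minimal compactification of the moduli space of principally polarised abelian varieties \cite[Theorem V.2.3]{FC}. Together with the Torelli theorem this gives:

\begin{thm}\label{ThmLambda}
We have $\lambda\geq0$, with equality if and only if $f$ is isotrivial.
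\end{thm}

Now let $p>0$, and let $C$ be a smooth connected projective curve of genus at least two over an algebraically closed field. We write $\Fr$ for the absolute Frobenius. The \emph{$p$-rank} $\sigma(C)$ is the dimension of the largest subspace of $H^1(C,\OO_C)$ on which $\Fr$ acts bijectively. It depends only on the isogeny class of the Jacobian, and it does not change under extension of the ground field. Put $\cB:=\Fr_*\OO_C/\OO_C$. For every line bundle $N$ there is an exact sequence
\begin{equation}\label{EqB}
0\to N\to\Fr_*(N^p)\to\cB\otimes N\to0.
\end{equation}

\begin{thm}[{\cite[Th\'eor\`eme 4.1.1]{Ra}}]\label{ThmRaynaud}
The set
$$\Xi_C:=\{N\in\Pic^0(C):H^0(C,\cB\otimes N)\neq0\}$$
is a proper closed subset of $\Pic^0(C)$.
\end{thm}

\section{Divisors which Avoid the Zero Section}\label{SecDivisors}

\subsection{The Numerical Obstruction and Its Limits}
This subsection is not needed for the proofs. It explains why Chern classes do not suffice.

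Let $f:X\to B$ be a family of curves of genus $g\geq2$, and let $F$ be a vector bundle of rank $r$ without cohomology on the generic fibre. Such bundles always exist: take the direct image of a suitable line bundle defined over a cover of $B$. Then $f_*F=0$, and $R^1f_*F$ has finite length $\delta(F)$. The bundle $F$ is acyclic if and only if $\delta(F)=0$. Put
$$\Delta:=2rc_2(F)-(r-1)c_1(F)^2,\qquad\beta:=\frac{c_1(F)}r-\frac{c_1(\omega_{X/B})}2.$$
The Riemann--Roch theorem and Noether's formula $\omega_{X/B}^2=12\lambda$ give
$$\delta(F)=\frac r2\,\lambda+\frac{\Delta}{2r}-\frac r2\,\beta^2.$$
Since $\beta$ has degree zero on the fibres, $\beta^2\leq0$ by the Hodge index theorem. Since $F$ has no cohomology on the generic fibre, it is semistable there. For $p=0$, Bogomolov's inequality in its relative form \cite{Mo} therefore gives $\Delta\geq0$, and
\begin{equation}\label{EqBogomolov}
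\delta(F)\geq\frac r2\,\lambda.
\end{equation}
So a non-isotrivial family has no acyclic bundle. This is the analogue for families of the argument of Beauville and Anghel.

For $p>0$, the bundle $\Fr^m_*F$ on the surface $X$ has rank $p^{2m}r$, and
$$Rf_*\Fr^m_*F=\Fr^m_*Rf_*F,\quad\text{hence}\quad\delta(\Fr^m_*F)=\delta(F).$$
Thus $\delta/r$ takes arbitrarily small values on every family, and (\ref{EqBogomolov}) fails even if $\lambda/2$ is replaced by a smaller positive constant. We will see that on a non-isotrivial family the value zero is nevertheless never attained. The reason is visible once $F$ is twisted by line bundles of degree zero. If $F$ is acyclic, the twists which have cohomology form an ample divisor in the relative Jacobian, and this divisor misses the zero section.

\subsection{Torsion Curves}
Let $A\to B$ be an abelian scheme, and fix the prime $\ell$.

\begin{defi}
\mbox{}
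\begin{enumerate}
\item A divisor on $A$ \emph{avoids the zero section} if its support is disjoint from $e(B)$.
\item A \emph{torsion curve} is a connected component of $A[\ell^m]$ for some $m$. It is a finite \'etale cover of $B$.
\end{enumerate}
\end{defi}

\begin{lem}\label{LemDichotomy}
Let $D$ be an effective divisor which avoids the zero section, and let $T$ be a torsion curve. Then $\OO(D)$ has degree zero on $T$. In particular, $T$ is either contained in $D$ or disjoint from $D$.
\end{lem}

\begin{proof}
After base change to $T$, the inclusion $T\subset A$ becomes a section $a$ of finite order. By (\ref{EqCube}) the function $m\mapsto\deg\,(ma)^*\OO(D)$ is a polynomial. It is periodic, hence constant, and it vanishes at $m=0$. So it vanishes at $m=1$.
\end{proof}

\begin{lem}\label{LemBounded}
Let $D$ be an effective divisor which avoids the zero section and is ample on $A_K$. Then there is an \'etale cover of $B$ over which all torsion curves are sections.
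\end{lem}

\begin{proof}
{\bf Step 1:} We construct a linear system. For every $x\in A(\Kb)$ there is a point $a$ of $\ell$-power order such that none of $a,-a,x+a,x-a$ lies in $D$, because the points of $\ell$-power order are dense. As $A_\Kb$ is noetherian, we find points $a_0,\dots,a_N$ of $\ell$-power order with $\pm a_i\notin D$ such that the divisors
$$D_i:=t_{a_i}^*D+t_{-a_i}^*D$$
have no common point on $A_\Kb$. After replacing $B$ by an \'etale cover, the $a_i$ are sections of $A$, and the $D_i$ are divisors on $A$. By Lemma \ref{LemDichotomy} the sections $\pm a_i$ are disjoint from $D$. Hence each $D_i$ avoids the zero section.

By the theorem of the square, $\OO(D_i-2D)$ is trivial on $A_K$, so it is pulled back from $B$. It is also trivial along $e$, and therefore it is trivial. Thus $D_i$ is the divisor of a section $s_i\in H^0(A,\OO(2D))$. These sections define a morphism
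$$\varphi=(s_0:\dots:s_N):A_K\to\PP^N_K,$$
which is finite because $D$ is ample on $A_K$. Let $c$ be a bound for the number of points in its geometric fibres.

\medskip\noindent
{\bf Step 2:} Every torsion curve $T$ has degree at most $c$ over $B$. Indeed, some $s_i$ does not vanish at the generic point of $T$. Since $\OO(2D)$ has degree zero on $T$, this $s_i$ vanishes nowhere on $T$. The quotients $s_j/s_i$ are then regular functions on the complete curve $T$, so they are constant. It follows that $\varphi$ maps all $\deg(T/B)$ points of $T_\Kb$ to the same point.

\medskip\noindent
{\bf Step 3:} The \'etale fundamental group of the complete curve $B$ is topologically finitely generated \cite[Expos\'e X, Th\'eor\`eme 2.9]{SGA}. So $B$ has only finitely many connected \'etale covers of degree at most $c$. A Galois cover which dominates all of them splits every torsion curve.
\end{proof}

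We can now decide which abelian schemes carry such a divisor.

\begin{thm}\label{ThmDivisor}
For an abelian scheme $A\to B$ the following are equivalent:
\begin{enumerate}
\item There is a divisor on $A$ which avoids the zero section and is ample on $A_K$.
\item $A$ is isogenous to a constant.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Theta$ be a divisor as in (1), and write $\Theta=D-D'$ with effective divisors $D,D'$ which have no common component. Then $D$ avoids the zero section. As $D'$ is nef on $A_K$, the divisor $D=\Theta+D'$ is ample on $A_K$. By Lemma \ref{LemBounded} we may assume that all points of $\ell$-power order lie in $A(K)$. They form a divisible group, so they map to zero in the finitely generated group $A(K)/\tau(A_0(k))$ of Theorem \ref{ThmLangNeron}. Hence the image of $\tau$ is dense, and $\tau$ is an isogeny. It extends over $B$, which proves (2).

Conversely, (2) gives an isogeny $A\times_BB'\to A_0\times B'$. Pull back an ample effective divisor on $A_0$ which does not contain $0$, and take its image in $A$.
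\end{proof}

\section{The Picard Scheme of a Family with an Ulrich Bundle}\label{SecPicard}

\subsection{The Poincar\'e Bundle}
Let $f:X\to B$ be a family. In positive characteristic the Picard scheme $\Pic_{X/B}$ need not be smooth, so we replace it by an abelian scheme.

\begin{lem}\label{LemPoincare}
After passing to a cover of $B$, there are an abelian scheme $P\to B$ and a line bundle $\cP$ on $X\times_BP$ with the following properties:
\begin{enumerate}
\item $\cP$ is trivial on $X\times_Be(B)$.
\item $\cP$ identifies $P_\Kb$ with the Picard variety of $X_\Kb$.
\item For every closed point $b\in B$, the bundle $\cP$ induces an isogeny from $P_b$ to the Picard variety of $X_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The Picard variety of $X_\Kb$ and a Poincar\'e bundle for it are defined over a finite extension of $K$. After passing to a cover we thus have an abelian variety $P_K$ and a line bundle on $X_K\times P_K$ which is trivial on $X_K\times0$ and satisfies (2).

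By the Kummer sequence, $\Pic_{X/B}[\ell^m]=R^1f_*\mu_{\ell^m}$. This sheaf is locally constant, because $f$ is smooth and proper. So the Tate module of $P_K$ is unramified, and $P_K$ extends to an abelian scheme $P$. The line bundle extends to the smooth variety $X\times_BP$. Its restriction to $X\times_Be(B)$ is pulled back from $B$, and after a twist by a line bundle on $B$ we have (1).

The bundle $\cP$ defines a morphism $P\to\Pic_{X/B}$. It is a homomorphism, since it is one on the generic fibre and $\Pic_{X/B}$ is separated. The induced map $P[\ell]\to R^1f_*\mu_\ell$ of locally constant sheaves is injective at the generic point, hence everywhere. So $P_b\to\Pic^0(X_b)_{\rm red}$ has finite kernel. Both sides have the same dimension, because the first Betti number of the fibres is constant. This proves (3).
\end{proof}

\subsection{The Divisor of an Ulrich Bundle}
Let $P$ and $\cP$ be as in Lemma \ref{LemPoincare}, and let $q:X\times_BP\to P$ be the projection. Suppose that $E$ is an Ulrich bundle for a polarisation $L$. For $j=1,\dots,n$ consider the perfect complex
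$$\cK_j:=Rq_*\big(E(-j)\otimes\cP\big)$$
on $P$. By base change, its derived restriction to the zero section is $Rf_*E(-j)=0$. Hence the support of $\cK_j$ is a closed set which is disjoint from $e(B)$. By (\ref{EqDet}) we have $(\det\cK_j)^{-1}\cong\OO(\Theta_j)$ for a divisor $\Theta_j$ which avoids the zero section. For $n>1$ these divisors need be neither effective nor ample, but they can be combined.

\begin{lem}\label{LemAmple}
The divisor
$$\Theta:=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}\,\Theta_{i+1}$$
is ample on $P_K$.
\end{lem}

\begin{proof}
We work over $\Kb$. By Bertini's theorem, $n-1$ general sections of $L$ cut out a smooth connected curve $C\subset X_\Kb$. Put $F:=E(-1)|_C$. The Koszul resolution of $\OO_C$ gives
$$[F]=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}\,[E(-1-i)]$$
in the Grothendieck group of $X_\Kb$. It follows that $\chi(F)=0$ and that
$$\OO(\Theta)|_{P_\Kb}\cong\big(\det Rq_*(F\otimes\cP)\big)^{-1}.$$
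The map $\pi_1(C)\to\pi_1(X_\Kb)$ is surjective by the Lefschetz theorem \cite[Expos\'e X, Lemme 2.10]{SGA}. So the restriction map $P_\Kb\to\Pic^0(C)$ is injective on $\ell$-torsion, and therefore it is finite. Now Lemma \ref{LemTheta} applies.
\end{proof}

This leads to our first main result.

\begin{thm}\label{ThmPicard}
Let $f:X\to S$ be a family over a complete variety which has an Ulrich bundle for some polarisation.
\begin{enumerate}
\item If $S=B$ is a smooth curve, then the abelian scheme $P$ of Lemma \ref{LemPoincare} is isogenous to a constant.
\item The Picard varieties of all closed fibres of $f$ are isogenous to each other.
\end{enumerate}
\end{thm}

\begin{proof}
The divisor $\Theta$ avoids the zero section, so (1) follows from Lemma \ref{LemAmple} and Theorem \ref{ThmDivisor}. Any two closed points of $S$ lie in the image of a morphism $B\to S$ from a smooth connected projective curve. Applying (1) and Lemma \ref{LemPoincare}(3) to the pullback of $f$ gives (2).
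\end{proof}

\section{Families of Curves}\label{SecCurves}

\subsection{Cyclic Covers which Inherit an Acyclic Bundle}
Let $f:X\to B$ be a family of curves of genus $g\geq2$ with an acyclic bundle $F$. After passing to a cover we may assume that $f$ has a section. The abelian scheme of Lemma \ref{LemPoincare} is then the relative Jacobian $J$, and we normalise $\cP$ to be trivial along this section too.

Locally on $J$, the complex $Rq_*(F\otimes\cP)$ is a map between two vector bundles of the same rank. Its determinant defines an effective divisor $D_F$. The points of $D_F$ are the pairs $(b,N)$ for which $F\otimes N$ has cohomology on $X_b$, and $D_F$ avoids the zero section.

We need a counting argument from \cite[Section 4.3]{Ra}.

\begin{lem}\label{LemCount}
Let $A$ be an abelian variety of dimension $g\geq2$ over an algebraically closed field, and let $Z\subset A$ be a proper closed subset. For every sufficiently large prime $\ell$ there is a subgroup of order $\ell$ in $A$ whose non-zero points lie outside $Z$.
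\end{lem}

\begin{proof}
The argument is recalled in Appendix \ref{AppCount}.
\end{proof}

\begin{lem}\label{LemCover}
Let $p>0$ and put $C:=X_\Kb$. After passing to a cover of $B$, there are a prime $\ell\neq p$ and a line bundle $N$ on $X$ with the following properties:
\begin{enumerate}
\item $N^\ell\cong\OO_X$, and $N$ has order exactly $\ell$ on every fibre.
\item $F\otimes N^i$ is acyclic for all $i$.
\item $H^0(C,\cB\otimes N^i)=0$ for $0<i<\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{ThmRaynaud}, $Z:=(D_F)_\Kb\cup\Xi_C$ is a proper closed subset of $J_\Kb$. Lemma \ref{LemCount} gives a prime $\ell\neq p$ and a point $a$ of order $\ell$ with $ia\notin Z$ for $0<i<\ell$. Over a cover of $B$, the point $a$ extends to a section of the \'etale scheme $J[\ell]$, and this section is nowhere zero. Let $N$ be the corresponding restriction of $\cP$. Then $N^\ell$ is trivial on the generic fibre and along the section of $f$, so it is trivial. This proves (1), and (3) holds by the choice of $a$.

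For $0<i<\ell$ the torsion curve $ia$ is not contained in $D_F$. By Lemma \ref{LemDichotomy} it is disjoint from $D_F$, which is (2).
\end{proof}

\begin{rem}
The choice of $a$ concerns only the generic fibre. It is Lemma \ref{LemDichotomy}, and hence the completeness of $B$, which gives property (2) on all fibres.
\end{rem}

\subsection{Isotriviality}

\begin{prop}\label{PropLambda}
If a family $f:X\to B$ of curves of genus $g\geq2$ has an acyclic bundle, then $\lambda=0$.
\end{prop}

\begin{proof}
We are free to pass to covers of $B$. If $p=0$, then by Theorem \ref{ThmPicard}(1) we may assume that there is an isogeny $A_0\times B\to J$. It is \'etale, so $R^1f_*\OO_X=\operatorname{Lie}J$ is trivial and $\lambda=0$. From now on let $p>0$. Let $F$ be the acyclic bundle, and choose $\ell$ and $N$ as in Lemma \ref{LemCover}.

\medskip\noindent
{\bf Step 1:} An isomorphism $N^\ell\cong\OO_X$ defines a cyclic \'etale cover $\pi:X'\to X$ with
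$$\pi_*\OO_{X'}=\bigoplus_{i=0}^{\ell-1}N^i.$$
By Lemma \ref{LemCover}(1) the fibres of $f':=f\circ\pi$ are connected, so $f'$ is a family of curves. By Lemma \ref{LemCover}(2) and the projection formula, $\pi^*F$ is acyclic. Theorem \ref{ThmPicard}(1) therefore applies to both $f$ and $f'$. It follows that the $p$-ranks $\sigma(X_b)$ and $\sigma(X'_b)$ do not depend on the geometric point $b$ of $B$, the generic point included.

\medskip\noindent
{\bf Step 2:} We have $R^1f'_*\OO_{X'}=R^1f_*\OO_X\oplus\cV$, where
$$\cV:=\bigoplus_{i=1}^{\ell-1}R^1f_*N^i$$
is locally free of rank $(\ell-1)(g-1)$ and commutes with base change. The Frobenius of $X'$ maps the summand $N^i$ to the summand $N^{pi}$. As $p$ is prime to $\ell$, it respects the decomposition and induces a linear map
$$\Phi:\Fr_B^*\cV\to\cV.$$
This map is bijective at a geometric point $b$ if and only if
\begin{equation}\label{EqRanks}
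\sigma(X'_b)-\sigma(X_b)=(\ell-1)(g-1).
\end{equation}
By (\ref{EqB}) and Lemma \ref{LemCover}(3), the maps $\Fr:H^1(C,N^i)\to H^1(C,N^{pi})$ are injective for $0<i<\ell$. So $\Phi$ is bijective at the generic point. By Step 1, equation (\ref{EqRanks}) then holds at every point, and $\Phi$ is an isomorphism. Hence $p\deg\cV=\deg\cV$, i.e. $\deg\cV=0$.

\medskip\noindent
{\bf Step 3:} We compute $\deg\cV$ in a second way. Each $N^i$ is numerically trivial on the surface $X$, so $\chi(X,N^i)=\chi(X,\OO_X)$. The complexes $Rf_*N^i$ and $Rf_*\OO_X$ thus have the same Euler characteristic on $B$, and both have rank $1-g$. By the Riemann--Roch theorem on $B$ they have the same degree, namely $\lambda$. For $0<i<\ell$ we have $f_*N^i=0$, so $\deg R^1f_*N^i=-\lambda$. Altogether
$$0=\deg\cV=-(\ell-1)\lambda.\qedhere$$
\end{proof}

The existence problem for complete families of curves is now settled.

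\begin{thm}\label{ThmCurves}
Let $f:X\to S$ be a family of curves of genus $g\geq2$ over a complete variety, in any characteristic. Then the following are equivalent:
\begin{enumerate}
\item $f$ has an Ulrich bundle for some polarisation.
\item $f$ has an Ulrich bundle for every polarisation.
\item $f$ has an acyclic bundle.
\item $f$ is isotrivial.
\end{enumerate}
\end{thm}

\begin{proof}
The first three conditions are equivalent by definition. If (3) holds, then the pullback of $f$ to any smooth connected projective curve is isotrivial, by Proposition \ref{PropLambda} and Theorem \ref{ThmLambda}. This gives (4).

Conversely, suppose that all closed fibres are isomorphic to a curve $C_0$. The scheme $S':=\operatorname{Isom}_S(C_0\times S,X)$ is finite and unramified over $S$ \cite[Theorem 1.11]{DM}. Its closed fibres all have the same positive length, and $S$ is reduced, so $S'\to S$ is \'etale and surjective. We obtain a finite \'etale morphism $\phi:C_0\times S'\to X$. Choose a line bundle $M$ without cohomology on $C_0$. Then $\phi_*(M\boxtimes\OO_{S'})$ is acyclic.
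\end{proof}

The theorem also restricts families of higher dimension.

\begin{cor}\label{CorQuotient}
Let $f:X\to B$ be a family which has an Ulrich bundle. Let $h:Y\to B$ be a family of curves of genus at least two, and suppose that there is a surjective $B$-morphism $u:X\to Y$. Then $h$ is isotrivial.
\end{cor}

\begin{proof}
Let $E$ be the Ulrich bundle. The rank of $Ru_*E(-j)$ is the Euler characteristic of $E(-j)$ on the generic fibre of $u$. This is a polynomial in $j$ of degree exactly $n-1$, so it is non-zero for some $j\in\{1,\dots,n\}$. For this $j$, one of the sheaves $G:=R^iu_*E(-j)$ has positive rank. The fibres of $h$ are curves, so the Leray spectral sequence for $f=h\circ u$ degenerates. As $Rf_*E(-j)=0$, we get $Rh_*G=0$.

Let $G_0\subset G$ be the $\OO_B$-torsion subsheaf, and put $F:=G/G_0$. Then $F$ is flat over $B$ and $R^1h_*F=0$. The torsion-free sheaf $h_*F$ embeds into the torsion sheaf $R^1h_*G_0$, so it vanishes too. By base change, $F$ has no cohomology on any fibre. In particular its restrictions to the fibres are torsion-free, hence locally free. Being flat over $B$, the sheaf $F$ is a vector bundle. It is acyclic, and Theorem \ref{ThmCurves} applies.
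\end{proof}

\section{Examples: Kodaira Fibrations and Supersingular Surfaces}\label{SecExamples}

\subsection{Kodaira Fibrations}
For every $g\geq3$ and in every characteristic there is a non-isotrivial family $Y\to B$ of curves of genus $g$ (see \cite{Oo}). By Theorem \ref{ThmCurves} it has no acyclic bundle. Hence for $g\geq3$ no vector bundle on the universal curve over the moduli stack $\mathcal M_g$ is without cohomology on every fibre.

By Corollary \ref{CorQuotient}, the family $Y\times\PP^{n-1}\to B$ has no Ulrich bundle for any polarisation. So there are such families in every relative dimension and every characteristic. For $n=2$ and $k=\mathbb C$, each single fibre has Ulrich bundles for all high powers of a polarisation \cite{CH}, while the family has none.

\subsection{Supersingular Abelian Surfaces}
Let $p>0$, and let $C_0$ be a supersingular elliptic curve. The subgroup schemes of $C_0\times C_0$ which are isomorphic to $\alpha_p$ form a projective line. Dividing by them gives an isogeny
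$$\phi:C_0\times C_0\times\PP^1\to A$$
onto an abelian scheme $A\to\PP^1$ which is not isotrivial \cite{MB1}. We claim that $A$ has an Ulrich bundle.

Let $\psi$ be the isogeny with $\psi\circ\phi=[p]$, and let $M$ be an ample line bundle on $C_0$. Then $L:=\psi^*(M\boxtimes M)^3$ is a polarisation of $A$, and $\phi^*L=M'\boxtimes M'$ with $M':=[p]^*M^3$. Choose a non-trivial line bundle $\eta$ of degree zero on $C_0$, and consider
$$U:=(M'\otimes\eta)\boxtimes(M'^{\,2}\otimes\eta)$$
as a line bundle on $C_0\times C_0\times\PP^1$. By the K\"unneth formula, $U\otimes\phi^*L^{-1}$ and $U\otimes\phi^*L^{-2}$ are acyclic. Since $\phi$ is finite and flat, $\phi_*U$ is a vector bundle, and by the projection formula it is an Ulrich bundle.

The Picard varieties of the fibres of $A$ are their duals. They are isogenous, but not all isomorphic. So Theorem \ref{ThmPicard} cannot be improved in this direction, and Theorem \ref{ThmCurves} does not extend to families of surfaces.

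\appendix

\section{Lemma \ref{LemCount}}\label{AppCount}

\noindent
Let $A$ be an abelian variety of dimension $g\geq2$, and let $Z\subset A$ be a proper closed subset. For every sufficiently large prime $\ell$ there is a subgroup of order $\ell$ whose non-zero points lie outside $Z$.

\begin{proof}
We may enlarge $Z$ to an effective divisor. Fix a very ample divisor $H$, and put $c:=H^{g-1}\cdot Z$. Let $\ell>c$ be a prime different from the characteristic.

The members of $|H|$ which pass through $0$ have no other common point. So we can choose such members $H_1,\dots,H_{g-1}$ for which $[\ell](Z)\cap H_1\cap\dots\cap H_{g-1}$ is finite. Then
$$Z\cap[\ell]^*H_1\cap\dots\cap[\ell]^*H_{g-1}$$
is finite, and it contains $Z\cap A[\ell]$. Since $[\ell]^*H$ is numerically equivalent to $\ell^2H$, this set has at most $c\,\ell^{2g-2}$ points.

On the other hand, $A$ has
$$\frac{\ell^{2g}-1}{\ell-1}>\ell^{2g-1}>c\,\ell^{2g-2}$$
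subgroups of order $\ell$, and any two of them meet only in $0$. So one of them has no non-zero point in $Z$.
\end{proof}

\end{document}
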